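\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\lc}{\underline c}
\newcommand{\uc}{\overline c}

\title{Space-time regularity of Hele-Shaw flow by sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collins, Kim and Munoz recently described the space-time free boundary of the
Hele-Shaw flow with a positive source. They showed that the hitting time is
Lipschitz, that holes close at an essentially parabolic rate with an ellipsoidal
profile, and that the hitting time is $C^1$ near every time without collisions.
We give a short proof of these results, based on one maximum principle for finite
differences of the time-integrated pressure. It needs no Hopf--Lax inequality,
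eigenvalue estimate, corrector, bootstrap or Mosco convergence. Away from the
initial patch it also removes the interior ball condition and all assumptions on
the time derivative of the source.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the Hele-Shaw flow driven by a source $c=c(x,t)>0$. Its
pressure $p\ge0$ solves
\begin{equation*}\tag{HS}\label{HS}
  -\Delta p=c\ \text{ in }\{p>0\},\qquad
  V_n=|\nabla p|\ \text{ on }\partial\{p>0\},
\end{equation*}
where $V_n$ is the outward speed of the free boundary. The problem arises in
models of tumor growth, with $c$ the concentration of a nutrient \cite{PQV14}.
The patch $\{p>0\}$ only grows, so its evolution is encoded by the time $T(x)$ at
which it reaches $x$. For the tumor model, Collins, Jacobs and Kim \cite{CJK25}
proved that this \emph{hitting time} is H\"older continuous, and conjectured that
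it is Lipschitz. Collins, Kim and Munoz \cite{CKM26} then established the
following picture.
\begin{enumerate}[label=(\alph*)]
\item \emph{Nondegeneracy:} $T$ is locally Lipschitz.
\item \emph{Profile of singularities:} a singularity that is not a collision is
the closing of a hole, at an essentially parabolic rate and in the shape of a
cylinder over an ellipsoid.
\item \emph{Space-time regularity:} near a time without collisions $T$ is $C^1$,
and its critical points are the singular points.
\end{enumerate}
Related results for the classical and supercooled Stefan problems are in
\cite{Caf78,FRT26,EKM25}.

Our purpose is to prove (a), (b) and (c) at full strength by a shorter route. We
start from the definition of a weak solution and quote only linear elliptic theory
and classical facts about the stationary obstacle problem. No result of
\cite{CJK25,CKM26} is assumed. The ideas taken from these papers are identified in
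\S\ref{sub:ideas}.

\subsection{Setting and standing assumptions}

Let $\Omega_0^+$ be the initial patch. We always assume:
\begin{enumerate}
\item[(A1)] $c$ is continuous, and on each $\R^d\times[0,\tau]$ it satisfies
$0<\lc_\tau\le c\le\uc_\tau$ and $|\nabla_xc|\le L_\tau$;
\item[(A2)] $\Omega_0^+$ is bounded.
\end{enumerate}
Two more hypotheses appear only in Theorem~\ref{thm:lip}(ii):
\begin{enumerate}
\item[(IB)] each point of $\partial\Omega_0^+$ lies on the boundary of an open
ball of radius $r_0$ contained in $\Omega_0^+$;
\item[(S)] $(\partial_tc)^-\in L^1_{\rm loc}([0,\infty);L^\infty(\R^d))$.
\end{enumerate}

A \emph{weak solution} of \eqref{HS} is a function
$0\le p\in L^2_{\rm loc}([0,\infty);H^1(\R^d))$ such that $\rho:=\chi_{\{p>0\}}$ has a
representative in $C([0,\infty);L^1(\R^d))$ with $\rho(0)=\chi_{\Omega_0^+}$, and
\[
  \partial_t\rho-\Delta p=c\rho\qquad\text{in }\mathcal D'(\R^d\times(0,\infty)).
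\]
The pointwise value $p(x,t)$ means the upper limit, as $r\downarrow0$, of the
averages of $p$ over $B_r(x)\times(t,t+r^2)$. Under the hypotheses of
\cite{CKM26} this is the representative used there. Put
\[
  w(x,t):=\int_0^tp(x,s)\,ds,\qquad
  T(x):=\inf\{t:w(x,t)>0\},\qquad
  \eta(x,t):=\int_{T(x)\wedge t}^tc(x,s)\,ds,
\]
where $w$ is taken continuous (Lemma~\ref{lem:basic}). We write
$\Omega_t:=\{w(\cdot,t)>0\}=\{T<t\}$, $O_I:=T^{-1}(I)$, $O:=O_{(0,\infty)}$ and
$D:=\R^d\setminus\overline{\Omega_0^+}$. Each slice of $w$ solves the obstacle problem
\begin{equation}\label{obstacle}
  \Delta w=(1-\eta)\chi_{\{w>0\}}\qquad\text{in }D.
\end{equation}

We will see in \S\ref{sub:local} that $w(\cdot,T(x))$ has a unique quadratic blowup
at every $x\in O\cap D$. The point is \emph{regular} if the blowup is
$\frac12(y\cdot n)_+^2$ for a unit vector $n$. Otherwise it is \emph{singular}, and
the blowup is a quadratic form $p_2\ge0$ with $\Delta p_2=1$, whose \emph{spine} is
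$V:=\{p_2=0\}$. Let $\Sigma$ be the singular set, $\Sigma_k$ its part where
$\dim V=k$, and $\Sigma_k(t):=\Sigma_k\cap\{T=t\}$. The points of $\Sigma_{d-1}$ are
the \emph{collisions}. At a singular point we use coordinates
$x=(x',x'')\in V^\perp\times V$.

\subsection{Main results}

\begin{thm}[Lipschitz regularity of the hitting time]\label{thm:lip}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $\tau>0$, the function $T\wedge\tau$ is locally Lipschitz in $D$.
\item Assume {\rm(IB)} and {\rm(S)}. Then $T:\R^d\to[0,\infty]$ is continuous and
vanishes on $\overline{\Omega_0^+}$. The set $O$ is open, and the boundary of
$\{p>0\}$ in $\R^d\times(0,\infty)$ is the graph of $T$ over $O$. For each $\tau>0$,
\begin{align}
  |T(x)-T(y)|&\le L|x-y| &&\text{if }T(x)\wedge T(y)<\tau,\ |x-y|<\e,\label{lip}\\
  \sup_{B_r(x)}p(\cdot,t)&\ge\kappa r
     &&\text{if }x\in\partial\Omega_t,\ 0<t<\tau,\ 0<r<r_*.\label{linear}
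\end{align}
Here $L,\e>0$ depend only on $d$, $r_0$, $\tau$, $\lc_{\tau+1}$, $L_{\tau+1}$ and
$\|(\partial_tc)^-\|_{L^1(0,\tau+1;L^\infty)}$, while $\kappa,r_*>0$ depend in
addition on $\uc_\tau$.
\end{enumerate}
\end{thm}

\begin{thm}[Rate and shape of a closing hole]\label{thm:closing}
Let $0\in\Sigma_k(t_0)$ with $k\le d-2$. For $\alpha\in(0,1)$ and $R_0>0$ put
\[
  r_\perp(t):=\sup\{|x'|:x\in B_{R_0}\setminus\Omega_t,\ |x'|>\alpha|x''|\}.
\]
Then $r_\perp(t)>0$ for $t<t_0$. If $R_0$ is small, then $r_\perp(t)\to0$ as
$t\uparrow t_0$, and for $t$ near $t_0$:
\begin{enumerate}[label=(\roman*)]
\item $r_\perp(t)^2\asymp t_0-t$ if $k=0$ and $d\ge3$;
\item $r_\perp(t)^2\log(R_0/r_\perp(t))\asymp t_0-t$ if $k=0$ and $d=2$;
\item $C_\e^{-1}(t_0-t)^{\frac12+\e}\le r_\perp(t)\le C(t_0-t)^{\frac12}$ for every
$\e>0$ if $k\ge1$.
\end{enumerate}
Moreover, the sets $\{x:w(r_\perp(t)x,t)=0\}$ converge locally in Hausdorff
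distance to $E\times V$, where $E\subset V^\perp$ is a $(d-k)$-dimensional ellipsoid
determined by $p_2$.
\end{thm}

Here $\asymp$ means that the ratio of the two sides stays between positive constants.

\begin{thm}[Flatness of the hitting time at singular points]\label{thm:flat}
Let $0\in\Sigma_k(t_0)$ with $k\le d-2$, and let $\e\in(0,1)$. For all small $r$,
\[
  |T(x)-T(y)|\le r^{1-\e}|x-y|\qquad\text{for }x,y\in B_r.
\]
Hence $\nabla T(0)=0$, and $\nabla T(x)\to0$ as $x\to0$ through points of
differentiability.
\end{thm}

\begin{thm}[$C^1$ regularity away from collision times]\label{thm:C1}
Let $t_0>0$ satisfy $\overline{\Omega_0^+}\subset\Omega_{t_0}$ and
$\Sigma_{d-1}(t_0)=\emptyset$. Then $T\in C^1(O_I)$ for some open interval
$I\Subset(0,\infty)$ containing $t_0$, and
$\Sigma\cap O_I=\{x\in O_I:\nabla T(x)=0\}$. Thus the space-time free boundary over
$O_I$ is a $C^1$ hypersurface, and its speed $|\nabla T|^{-1}$ is infinite exactly
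on $\Sigma$.
\end{thm}

The inclusion $\overline{\Omega_0^+}\subset\Omega_{t_0}$ is automatic under (IB).
These four statements therefore contain Theorems 1.1, 1.3, 1.5 and 1.6 of
\cite{CKM26}, respectively. There, the second is proved under a bound on
$(\partial_tc)^-$, and the last two under (IB) and (S). Theorem~\ref{thm:lip}(i)
appears to be new. We neither use nor reprove the Hopf--Lax inequality of
\cite{CKM26}, and we do not treat its $L^q$ blowup corollary.

In the tumor model, $\partial_tc-\Delta c=-c\rho$. If $c(\cdot,0)\in W^{1,\infty}$ has
a positive infimum, the maximum principle and Duhamel's formula give (A1). So
Theorems~\ref{thm:lip}(i) and \ref{thm:closing}--\ref{thm:C1} apply to that model in
every dimension, whereas \cite[Thm.~1.7]{CKM26} requires $d\le3$.

\subsection{Main ideas}\label{sub:ideas}

To prove that $T(x+h)<T(x)+\ell$, we apply the elementary nondegeneracy lemma of
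the obstacle problem to
\[
  (1+\mu)\,w(\cdot,t)-w(\cdot+h,t+\ell).
\]
The result, Lemma~\ref{lem:slide}, is a finite-difference version of Caffarelli's
barrier \cite{Caf78,Caf98}, which is used in differential form in
\cite{EKM25,FRT26,CKM26}. The main obstacle in \cite{CKM26} is that $\eta$ depends
on $T$. Here the term $\mu w$ supplies a surplus of Laplacian that absorbs the
variation of $\eta$, so no corrector is required. Since nothing is differentiated,
the lemma is available before $T$ is known to be continuous. We apply it three
times: to obtain the local Lipschitz bound, at singular points, and at regular
points.

At a singular point the input is a lower bound $p\gtrsim|x|^\nu$ off a thin cone
around the spine. This bound is an idea of \cite{CKM26}, where it comes from a
Sturm--Liouville problem; we get it from an explicit sum of powers.
Theorem~\ref{thm:flat} then follows in one step, and it implies the lower bound in
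Theorem~\ref{thm:closing}(iii). The sharp rates for $k=0$ come from Green's formula.

We keep several other ideas from \cite{CKM26}: the almost monotonicity
\eqref{mono}, the inclusion \eqref{cone}, the blowup at scale $r_\perp$, and the use
of the vanishing capacity of the lower strata. The uniform constants in
Theorem~\ref{thm:lip}(ii) also come from their comparison with a time-rescaled
solution, which goes back to \cite{Kim03}. For that step, their duality proof of the
comparison principle is replaced by the usual $L^1$ argument (see
e.g.~\cite{Igb21}), which is immediate for $w$, and no estimate on $\partial_tp$ is
needed. Our identification of the limit shape orders global solutions as in
\cite{EW21}. The continuity of singular blowups, also proved in \cite{CJK25}, is
obtained by Monneau's argument \cite{Mon03}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} states the facts we quote, and Section~\ref{sec:weak} treats
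weak solutions. Section~\ref{sec:slide} contains the sliding lemma and the proof of
Theorem~\ref{thm:lip}. Theorems~\ref{thm:flat}, \ref{thm:closing} and \ref{thm:C1}
are proved in Sections~\ref{sec:flat}, \ref{sec:closing} and \ref{sec:C1}.

\section{Preliminaries}\label{sec:prelim}

\begin{lem}[Nondegeneracy]\label{lem:nondeg}
Let $z\in C(\overline B_r(x))$ satisfy $z(x)>0$, and $\Delta z\ge\lambda>0$ in
$B_r(x)\cap\{z>0\}$. Then $\max_{\partial B_r(x)}z>\lambda r^2/(2d)$.
\end{lem}

\begin{proof}
The function $z-\lambda|\cdot-x|^2/(2d)$ is subharmonic in $B_r(x)\cap\{z>0\}$,
positive at $x$, and nonpositive where $z=0$. So it is positive somewhere on
$\partial B_r(x)$.
\end{proof}

The next theorem is due to Caffarelli, Weiss and Monneau; see \cite{Caf98,Mon03}.
For Lipschitz right-hand sides it is contained in \cite[Thm.~1.1 and \S\S3--4]{FGS15}.

\begin{thm}[The stationary free boundary]\label{thm:obst}
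Let $u\ge0$ solve $\Delta u=f\chi_{\{u>0\}}$ in $B_{4R}$, $R\le1$, with
$0\in\partial\{u>0\}$. Suppose that $f\ge\frac12$ is Lipschitz and equals $1$ on the
free boundary. Put $u_r:=r^{-2}u(r\,\cdot)$.
\begin{enumerate}[label=(\roman*)]
\item As $r\to0$, $u_r$ converges in $C^1_{\rm loc}$ either to
$\frac12(y\cdot n)_+^2$ with $|n|=1$, or to a quadratic form $p_2\ge0$ with
$\Delta p_2=1$.
\item In the first case, $\{u>0\}$ is near $0$ one side of a $C^{1,\beta}$ graph, for
some $\beta>0$, with inner normal $n$ at $0$. The singular points with
$k$-dimensional spine lie in countably many $k$-dimensional $C^1$ manifolds.
\item In the second case, for every quadratic form $q\ge0$ with $\Delta q=1$, the
function $r\mapsto\int_{\partial B_1}(u_r-q)^2+Cr$ is nondecreasing on $(0,R)$. Here
$C$ depends only on $d$, $R$ and the Lipschitz norms of $f$ and $u$.
\end{enumerate}
\end{thm}

\begin{thm}[Global solutions]\label{thm:global}
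Let $v\ge0$ solve $\Delta v=\chi_{\{v>0\}}$ in $\R^N$, $N\ge2$, with $v(0)=0$. Then
$v$ is convex \cite{Caf98}. If $\{v=0\}$ is compact with nonempty interior, it is an
ellipsoid \cite{FS86,EFW25}.
\end{thm}

Two facts from potential theory \cite[Ch.~5]{AG01} are used in
Section~\ref{sec:C1}. A set of $\sigma$-finite $\mathcal H^{d-2}$ measure in $\R^d$
is polar. A bounded harmonic function in a bounded open set vanishes identically if
it tends to zero at all boundary points outside a polar set.

\section{Weak solutions and basic estimates}\label{sec:weak}

Each argument below takes place on a bounded time interval. We write $\lc,\uc$ for
the bounds on $c$ there, and $K:=\uc/\lc$. Constants $C$ may depend on this interval
and on the solution. We abbreviate $w(t):=w(\cdot,t)$, and likewise for other
functions. Both lemmas of this section also hold for solutions defined only on an
interval $[0,\tau)$.

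\begin{lem}[Basic properties]\label{lem:basic}
The following hold on compact time intervals.
\begin{enumerate}[label=(\roman*)]
\item For $t$ in a set $\mathcal T$ of full measure, $p(t)$ is uniformly bounded in
$H^1\cap L^\infty$, satisfies $-\Delta p(t)=c(t)$ in $\Omega_t$, and obeys
\begin{equation}\label{mean}
  p(x,t)\le\fint_{B_r(x)}p(t)+\uc r^2\qquad\text{for a.e. }x\text{ and all }r>0.
\end{equation}
\item The function $w$ is Lipschitz and $\nabla w$ is continuous in $(x,t)$. For
every $t>0$ we have $\rho(t)=\chi_{\Omega_t}$ a.e., and
\begin{equation}\label{weq}
  \Delta w(t)=\rho(t)-\rho(0)-\int_0^tc\rho\,ds=\chi_{\Omega_t}-\chi_{\Omega_0^+}-\eta(t).
\end{equation}
\item At every point,
\begin{equation}\label{wp}
  w(x,t)\le K\,(t-T(x))_+\,p(x,t).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For $\phi\in H^1(\R^d)$ the equation gives
\begin{equation}\label{weak}
  \int\phi\rho(s)-\int\phi\rho(0)=\int_0^s\!\!\int(c\rho\phi-\nabla p\cdot\nabla\phi),
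\end{equation}
which is the first equality in \eqref{weq}. Let $\mathcal T$ consist of the Lebesgue
points $t>0$ of $t\mapsto p(t)\in H^1$ at which $\rho(t)=\chi_{\{p(t)>0\}}$, and fix
$t\in\mathcal T$. If $\phi\ge0$ vanishes a.e.\ on $\{\rho(t)=0\}$, then \eqref{weak}
is maximal at $s=t$, so its derivative vanishes there:
\begin{equation}\label{slice}
  \int\nabla p(t)\cdot\nabla\phi=\int c(t)\phi .
\end{equation}
Take $\phi=\zeta\min(p(t)/\e,1)$ with $0\le\zeta\in C_c^\infty$, and let $\e\to0$.
This gives $-\Delta p(t)\le c\rho(t)$ in $\R^d$. Hence \eqref{mean} holds, and $\rho$
is nondecreasing in time by \eqref{weak}.

For $s<t$ in $\mathcal T$, the function $\phi=(p(s)-Kp(t))_+$ is now admissible in
\eqref{slice} at both times. Thus $\int|\nabla\phi|^2=\int(c(s)-Kc(t))\phi\le0$, that is,
\begin{equation}\label{mono}
  p(s)\le Kp(t)\qquad\text{a.e.}
\end{equation}
Each $p(t)$ is bounded by \eqref{mean}, and the bound is uniform by \eqref{mono}.
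The choice $\phi=p(t)$ gives the $H^1$ bound. Consequently $w$, $\partial_tw$ and
$\Delta w$ are bounded. So $w(t)$ is bounded in $C^{1,1/2}(\R^d)$, which yields the
regularity in (ii).

For a.e.\ $x$ we have $w(x,t)>0$ if and only if $\int_0^t\rho(x,s)\,ds>0$. This
integral lies between $(t-s)\rho(x,s)$ and $t\rho(x,t)$ for each $s<t$, and
$\rho(s)\to\rho(t)$ in $L^1$ as $s\uparrow t$. Therefore $\rho(t)=\chi_{\Omega_t}$.
This completes (ii), and by \eqref{slice} also (i).

Finally, fix $s\ge0$. By \eqref{mono}, $w(x,t)-w(x,s)\le K(t-s)p(x,t)$ for a.e.\
$(x,t)$ with $t>s$. Since $w$ is continuous, averaging extends this to all such
$(x,t)$. Taking $s=T(x)$ gives (iii).
\end{proof}

\begin{lem}[Comparison]\label{lem:comp}
Let $p^\pm$ be weak solutions with sources $c^-\le c^+$ and with
$\rho^-(0)\le\rho^+(0)$. Then $w^-\le w^+$.
\end{lem}

\begin{proof}
Put $u:=w^-(t)-w^+(t)$ and $m(t):=\int(\rho^-(t)-\rho^+(t))_+$. By \eqref{weq},
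\[
  \Delta u\ge\rho^-(t)-\rho^+(t)-\uc\int_0^t(\rho^--\rho^+)_+\,ds.
\]
Up to null sets, $\{\rho^-(t)>\rho^+(t)\}\subset\{u>0\}\subset\{\rho^-(t)=1\}$.
Testing $\Delta u\in L^1\cap L^2$ with $\min(u_+/\e,1)$ shows that
$\int_{\{u>0\}}\Delta u\le0$. Integration over $\{u>0\}$ therefore gives
$m(t)\le\uc\int_0^tm$, so $m\equiv0$. Then $\Delta u\ge0$ on $\{u>0\}$, and testing
with $u_+$ gives $u_+=0$.
\end{proof}

For a constant source $c_0$, the function
$\frac{c_0}{2d}(R^2e^{2c_0t/d}-|x-x_0|^2)_+$ is a solution whose patch is a ball of
radius $Re^{c_0t/d}$. Comparison with these solutions shows that each $\Omega_t$ is
bounded, and that
\begin{equation}\label{balls}
  B_R(x_0)\subset\Omega_0^+\quad\Longrightarrow\quad
  B_{Re^{\lc t/d}}(x_0)\subset\Omega_t\quad\text{for }t>0.
\end{equation}
In particular, (IB) implies that $T=0$ on $\overline{\Omega_0^+}$.

\section{Sliding and nondegeneracy}\label{sec:slide}

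\subsection{The sliding lemma}

\begin{lem}[Sliding]\label{lem:slide}
Let $\overline B_r(x)\subset D$ and $t:=T(x)<\infty$. Let $h\in\R^d$, $\ell>-t$ and
$\mu>0$. Suppose that for all $y\in\overline B_r(x)$,
\begin{gather}
  \eta(y,t)\le\tfrac14,\qquad \eta(y,t)-\eta(y+h,t+\ell)\le\tfrac\mu4,\label{S1}\\
  w(y+h,t+\ell)-w(y,t)>\mu\Bigl(w(y,t)-\frac{r^2}{8d}\Bigr).\label{S2}
\end{gather}
Then $T(x+h)<T(x)+\ell$.
\end{lem}

\begin{proof}
Otherwise $w(x+h,t+\ell)=0$. For $s>t$, the function
$z(y):=(1+\mu)w(y,s)-w(y+h,t+\ell)$ is then positive at $x$. In
$B_r(x)\cap\{z>0\}\subset\Omega_s$, \eqref{weq} and \eqref{S1} give
\[
  \Delta z\ge\mu(1-\eta(y,s))-\eta(y,s)+\eta(y+h,t+\ell)
  \ge\tfrac\mu2-(1+\mu)\uc\,(s-t)\ge\tfrac\mu4
\]
when $s$ is close to $t$. By Lemma~\ref{lem:nondeg},
$\max_{\partial B_r(x)}z>\mu r^2/(8d)$. Letting $s\downarrow t$ contradicts \eqref{S2}.
\end{proof}

\subsection{The local Lipschitz bound}\label{sub:local}

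\begin{proof}[Proof of Theorem~\ref{thm:lip}(i)]
Let $\tau$ range over a bounded interval, and put $T_\tau:=T\wedge\tau$ and
$\delta:=1/(64K\uc)$. We claim that $T_\tau$ is Lipschitz in $B_{R/2}(x_0)$ whenever
$R\le1$, $B_R(x_0)\subset D$, and $T\ge\tau-\delta$ in $B_R(x_0)$.

Fix $h\ne0$ and set
\[
  g(y):=(T_\tau(y+h)-T_\tau(y))_+,\qquad
  \omega(y):=\tfrac12(R-|y-x_0|),\qquad
  S:=\sup_{B_R(x_0)}\omega^2g<\infty.
\]
It suffices to show that $S\le C|h|$. If $S>0$, choose $x\in B_R(x_0)$ with
$\omega(x)^2g(x)>S/2$, and put
\[
  t:=T(x),\qquad r:=\omega(x),\qquad \ell:=g(x),\qquad
  \mu:=\frac{\ell}{K\delta}=64\,\uc\,\ell .
\]
Then $t+\ell=T_\tau(x+h)$, so the conclusion of Lemma~\ref{lem:slide} fails.

Let $y\in\overline B_r(x)$. Since $\omega(y)\ge r/2$, we have $g(y)\le8\ell$. The
definition of $\eta$ gives $\eta(y,t)\le\uc\delta\le\frac14$ and
\[
  \eta(y,t)-\eta(y+h,t+\ell)\le\eta(y,t)-\eta(y+h,t)
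  \le C|h|+\uc\,g(y)\le C|h|+\tfrac\mu8 .
\]
By \eqref{wp}, $p(y,s)\ge w(y,t)/(K\delta)$ for $t<s<\tau$. Since $w$ is Lipschitz,
it follows that
\[
  w(y+h,t+\ell)-w(y,t)\ge\mu\,w(y,t)-C|h|.
\]
If $\mu r^2/|h|$ exceeded a fixed constant, both \eqref{S1} and \eqref{S2} would
hold. Hence $S<2\ell r^2\le C|h|$, and the claim follows.

We conclude by induction, starting from $T_0\equiv0$. Suppose that $T_\sigma$ is
locally Lipschitz in $D$, and let $\sigma<\tau\le\sigma+\delta/2$. Near a point where
$T<\sigma$ we have $T_\tau=T_\sigma$. Near any other point of $D$ we have
$T\ge\sigma-\delta/2\ge\tau-\delta$, and the claim applies.
\end{proof}

Let $x_0\in O\cap D$ and $t_0=T(x_0)$. We now know that
\begin{equation}\label{eta}
  \eta\text{ is Lipschitz near }(x_0,t_0),\qquad\eta(x_0,t_0)=0.
\end{equation}
Lemma~\ref{lem:nondeg}, applied to $w(s)$ with $s\downarrow t_0$, shows that
$x_0\in\partial\Omega_{t_0}$. By the continuity of $T$, it follows that
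$\partial\Omega_{t_0}\cap D=\{T=t_0\}\cap D$. So Theorem~\ref{thm:obst} applies to
\eqref{obstacle} near $x_0$, and regular and singular points are well defined.

\subsection{Uniform estimates up to the initial time}

\begin{proof}[Proof of Theorem~\ref{thm:lip}(ii)]
Put $\lc:=\lc_{\tau+1}$, $M:=L_{\tau+1}/\lc$, and
\[
  \Lambda(t):=\frac1{\lc}\int_0^t\|(\partial_tc)^-(s)\|_{L^\infty}\,ds,\qquad
  H(t):=\int_0^te^{-\Lambda(s)}\,ds.
\]
In the time variable $\sigma=H(t)$, the function $\tilde p=e^\Lambda p$ is a weak
solution with source $\tilde c=e^\Lambda c$, and $\tilde w(x,H(t))=w(x,t)$. For
$\sigma\le H(\tau+1)$, this source is nondecreasing in time and satisfies
$\tilde c\ge\lc$ and $|\nabla\log\tilde c|\le M$.

Given $0<|h|<1$, let $\lambda:=e^{M|h|}$ and $\delta:=d|h|/(\lc r_0)$. The solution
$\lambda\tilde p(x+h,\lambda\sigma+\delta)$ has source
$\lambda\tilde c(x+h,\lambda\sigma+\delta)\ge\tilde c(x,\sigma)$. By \eqref{balls}, at
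time $\sigma=\delta$ each ball in (IB) has grown to radius
$r_0e^{|h|/r_0}>r_0+|h|$. So the initial patch of this solution contains
$\Omega_0^+$ up to a null set. Lemma~\ref{lem:comp} gives
\[
  \tilde w(x,\sigma)\le\tilde w(x+h,\lambda\sigma+\delta)
  \qquad\text{as long as }\lambda\sigma+\delta<H(\tau+1).
\]
Set $L:=e^{\Lambda(\tau+1)}(Me^M\tau+d/(\lc r_0))$ and $\e:=\min(1,1/L)$. For
$t\le\tau$ and $|h|<\e$ we have $\lambda H(t)+\delta\le H(t+L|h|)<H(\tau+1)$. Thus
$w(x,t)\le w(x+h,t+L|h|)$, which proves \eqref{lip}.

Since $\tau$ is arbitrary, $T$ is continuous and $O$ is open. We have $p=0$ on the
open set $\{t<T\}$, and $p>0$ on the open set $\{t>T\}$ by \eqref{wp}. This
identifies $\partial\{p>0\}$.

For \eqref{linear}, let $r<r_*:=\min(\e,r_0,1/(\uc_\tau L))$, and note that $T(x)=t$
and $x\in D$. If $B_{r/2}(x)\subset D$, then $t-T\le Lr/2$ and
$\eta(t)\le\frac12$ in this ball. Lemma~\ref{lem:nondeg}, applied at points of
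$\Omega_t$ tending to $x$, and \eqref{wp} give
\[
  \frac{r^2}{16d}\le\sup_{B_{r/2}(x)}w(t)
  \le\frac{\uc_\tau}{\lc}\,\frac{Lr}2\sup_{B_r(x)}p(t).
\]
Otherwise $B_{r/2}(x)$ contains a point of $\partial\Omega_0^+$, with interior ball
$B_{r_0}(x_0)$. In that ball $p\ge\frac{\lc}{2d}(r_0^2-|\cdot-x_0|^2)$ by the maximum
principle. Moving a distance $r/2$ from the point towards $x_0$, we find a point of
$B_r(x)$ where $p\ge\lc r_0r/(4d)$.
\end{proof}

\section{A static barrier and flatness at singular points}\label{sec:flat}

In this section and the next, $0\in\Sigma_k(t_0)$ with $k\le d-2$. We have
$C^{-1}|x'|^2\le p_2(x)\le\frac12|x'|^2$. Since $w$ is Lipschitz in time,
\begin{equation}\label{taylor}
  |w(x,t)-p_2(x)|\le o(|x|^2)+C|t-t_0|.
\end{equation}
Hence for each $\gamma\in(0,1)$ there are $A_\gamma,R_\gamma>0$ such that
\begin{equation}\label{cone}
  \{x:A_\gamma|t-t_0|^{1/2}<|x|\le R_\gamma,\ |x'|\ge\gamma|x|\}\subset\Omega_t .
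\end{equation}

\begin{lem}[Lower bound for the pressure]\label{lem:barrier}
For each $\nu\in(0,1)$ there are $\theta,C_0>0$ such that, for all small $r$,
\[
  w-\frac{r^2}{16d}\le C_0r^{2-\nu}p
  \qquad\text{a.e. in }B_{2r}\times\{|t-t_0|<2\theta r^2\}.
\]
\end{lem}

\begin{proof}
Put $b:=1/(4\sqrt d)$. If $\theta$ and $r$ are small, \eqref{taylor} gives
$w\le3r^2$ in the cylinder, and $w\le r^2/(16d)$ in its part where $|x'|\le br$. So it
suffices to prove that $p\ge C^{-1}r^\nu$ in the part where $|x'|\ge br$.

Define $\gamma$ by $\gamma^\nu=\min(\nu/d,\,b^\nu/6)$, and let
\[
  \psi(x):=|x'|^\nu-\gamma^\nu(|x|^\nu+r^\nu)-R_\gamma^{\nu-2}|x|^2 .
\]
On $\{\psi\ge0\}$ we have $|x'|\ge\gamma\max(|x|,r)$ and $|x|\le R_\gamma$. By
\eqref{cone}, this compact set lies in $\Omega_t$ once $2\theta A_\gamma^2<\gamma^2$.
Because $d-k\ge2$, on this set
\[
  \Delta|x'|^\nu=\nu(\nu+d-k-2)|x'|^{\nu-2}\ge\nu^2|x|^{\nu-2}\ge\gamma^\nu\Delta|x|^\nu .
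\]
Thus $-\Delta\psi\le2dR_\gamma^{\nu-2}$ there, and the maximum principle gives
$p(t)\ge\frac{\lc}{2d}R_\gamma^{2-\nu}\psi$ for $t\in\mathcal T$. Finally, if
$|x|\le2r$ and $|x'|\ge br$, then
$\psi\ge(b^\nu-3\gamma^\nu)r^\nu-Cr^2\ge\frac14b^\nu r^\nu$ for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Fix $\nu\in(0,1)$ with $\frac{1-\nu}{1+\nu}>1-\e$, and let $r$ be small. Since
$\Delta w$ is bounded, \eqref{taylor} and the interior gradient estimate give
$|\nabla w|\le C_1r$ in $B_{3r}\times\{|t-t_0|<2\theta r^2\}$.

Let $x\in B_r$, and suppose that $t:=T(x)$ satisfies $|t-t_0|\le\theta r^2$. For small
$h\ne0$ put
\[
  \mu:=32dC_1|h|/r,\qquad \ell:=C_0r^{2-\nu}\mu=:C_2r^{1-\nu}|h| .
\]
Condition \eqref{S1} holds by \eqref{eta}, because $\ell>0$ and $r$ is small.
Integrating Lemma~\ref{lem:barrier} over $(t,t+\ell)$, we obtain for
$y\in\overline B_r(x)$
\[
  w(y+h,t+\ell)-w(y,t)\ge\mu\Bigl(w(y,t)-\frac{r^2}{16d}\Bigr)-C_1r|h|
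  =\mu\Bigl(w(y,t)-\frac{3r^2}{32d}\Bigr).
\]
This gives \eqref{S2}, so $T(x+h)<T(x)+C_2r^{1-\nu}|h|$.

It follows that $|\nabla T|\le C_2r^{1-\nu}$ a.e.\ in
$B_r\cap\{|T-t_0|\le\theta r^2\}$. As $T$ is Lipschitz, its truncation at the levels
$t_0\pm\theta r^2$ has Lipschitz constant at most $C_2r^{1-\nu}$ in $B_r$. The
truncation equals $t_0$ at the origin, so it does not reach these levels in $B_s$,
where $s:=\theta r^{1+\nu}/C_2$. Hence the Lipschitz constant of $T$ in $B_s$ is at
most $Cs^{(1-\nu)/(1+\nu)}$, which is less than $s^{1-\e}$ for small $s$.
\end{proof}

\section{Closing rates and asymptotic shape}\label{sec:closing}

We first show that $p_2$ allows only one limit shape. Let $\mathcal G$ be the class of
solutions of $\Delta v=\chi_{\{v>0\}}$ on $V^\perp$ such that $0\le v\le p_2$ and
$E_v:=\{v=0\}$ is compact. This class is invariant under
$v\mapsto\lambda^2v(\cdot/\lambda)$ for every $\lambda\ne0$.

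\begin{lem}[Uniqueness of the profile]\label{lem:unique}
Among the sets $E_v$, $v\in\mathcal G$, at most one satisfies $\max_{E_v}|x'|=1$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $\Delta$ on $V^\perp$. The function
$p_2-v-\Gamma*\chi_{E_v}$ is harmonic and at least $-C\log(2+|x'|)$, so it is
constant. For $v,\tilde v\in\mathcal G$ we therefore have
\[
  v-\tilde v=(|E_{\tilde v}|-|E_v|)\,\Gamma+\text{const}+o(1)\qquad\text{at infinity}.
\]
This has a limit in $[-\infty,\infty]$, which we may assume nonpositive by exchanging
$v$ and $\tilde v$. Since $v-\tilde v$ is subharmonic where it is positive,
$v\le\tilde v$. So any two of the sets $E_v$ are nested.

Let $E$ and $\tilde E$ both be normalized. For $\lambda>1$ we have
$\lambda E\not\subset\tilde E$, hence $\tilde E\subset\lambda E$. Letting
$\lambda\downarrow1$ gives $\tilde E\subset E$, and equality follows by symmetry.
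\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closing}]
\emph{Step 1: the exponent.}
For $t<t_0$ the set $\{T>t\}$ is a neighborhood of $0$, so $r_\perp(t)>0$. With
$\gamma:=\alpha/\sqrt{1+\alpha^2}$, the condition $|x'|>\alpha|x''|$ reads
$|x'|>\gamma|x|$. If $R_0\le R_\gamma$, then \eqref{cone} gives
$r_\perp(t)\le A_\gamma(t_0-t)^{1/2}$. By Theorem~\ref{thm:flat},
$T(x)\ge t_0-|x|^{2-\e}$ near $0$. Hence $r_\perp(t)\ge(t_0-t)^{1/(2-\e)}$ for $t$ close
to $t_0$. Since $r_\perp$ is positive and nonincreasing, (iii) follows on a time
interval independent of $\e$.

\emph{Step 2: the shape.}
Let $v_t(x):=r_\perp(t)^{-2}w(r_\perp(t)x,t)$. Since $w(t)\le w(t_0)$, we have locally
uniformly as $t\uparrow t_0$
\[
  0\le v_t\le p_2+o(1),\qquad \Delta v_t=(1-o(1))\chi_{\{v_t>0\}}.
\]
So any sequence $t_j\uparrow t_0$ has a subsequence along which $v_{t_j}$ converges
locally uniformly to some $v\in W^{2,2}_{\rm loc}$ with $0\le v\le p_2$ and
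$\Delta v=\chi_{\{v>0\}}$. By Lemma~\ref{lem:nondeg},
\begin{equation}\label{interior}
  v_{t_j}=0\text{ on any given compact subset of }\operatorname{int}\{v=0\},
  \text{ for large }j.
\end{equation}
The function $v$ is convex and bounded on each line parallel to $V$, so it depends
only on $x'$. Thus $\{v=0\}=E\times V$ with $E$ closed and convex.

By the definition of $r_\perp$, there are zeros $x_j$ of $v_{t_j}$ with $|x_j'|\to1$
and $|x_j|\le1/\gamma$. So $E$ contains a unit vector. If $E$ had empty interior, then
$p_2-v\ge0$ would be harmonic and vanish at $0$, forcing $E=\{0\}$. Hence $E$ is the
closure of its interior. If $y\ne0$ is an interior point of $E$, then by
\eqref{interior} the point $r_\perp(t_j)(y,0)$ competes in the definition of
$r_\perp(t_j)$ for large $j$, so $|y|\le1$. Therefore $\max_E|x'|=1$.

By Theorem~\ref{thm:global} and Lemma~\ref{lem:unique}, $E$ is an ellipsoid determined
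by $p_2$. Uniform convergence and \eqref{interior} give local Hausdorff convergence of
the zero sets. Since the limit does not depend on the sequence, the convergence holds
as $t\uparrow t_0$. Lemma~\ref{lem:unique} also gives $E=-E$, so $0$ is interior to
$E$. By \eqref{interior}, there is $b>0$ such that
$B_{br_\perp(t)}\cap\Omega_t=\emptyset$ for $t$ near $t_0$.

\emph{Step 3: sharp rates for $k=0$.}
The hole $Z_t:=B_{R_0}\setminus\Omega_t$ now satisfies
$B_{br_\perp(t)}\subset Z_t\subset\overline B_{r_\perp(t)}$, and $Z_{t_0}=\{0\}$ by
\eqref{cone}. The function $u:=w(t_0)-w(t)$ vanishes at $0$, obeys
$0\le u\le C(t_0-t)$, and solves $\Delta u=\chi_{Z_t}-\int_t^{t_0}c\rho\,ds$ in
$B_{R_0}$. Let $G\ge0$ be the Green function of $B_{R_0}$ with pole $0$. Green's
formula reads
\[
  \int_{Z_t}G=\fint_{\partial B_{R_0}}u+\int_t^{t_0}\!\!\int_{B_{R_0}}Gc\rho .
\]
The right side is $\asymp t_0-t$, because $\rho=1$ on $B_{R_0}\setminus B_{R_0/2}$ at
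times near $t_0$. The left side is $\asymp r_\perp^2$ if $d\ge3$, and
$\asymp r_\perp^2\log(R_0/r_\perp)$ if $d=2$. This proves (i) and (ii).
\end{proof}

\section{\texorpdfstring{$C^1$}{C1} regularity away from collision times}\label{sec:C1}

Call $t_0$ \emph{collision-free} if it satisfies the hypotheses of
Theorem~\ref{thm:C1}. In the next two statements, $t_0$ is collision-free and $0$ is a
regular point with $T(0)=t_0$ and blowup $\frac12(y\cdot n)_+^2$.

\begin{lem}[Continuity of the pressure]\label{lem:pressure}
As $t\to t_0$ in $\mathcal T$, $p(t)$ converges in $L^\infty$ near $0$ to a function
$P$ with $P(y)=a(y\cdot n)_++o(|y|)$ for some $a>0$.
\end{lem}

\begin{proof}
Any sequence $t_j\to t_0$ in $\mathcal T$ has a subsequence along which $p(t_j)$
converges, weakly in $H^1$ and strongly in $L^2$, to a bounded function $P\ge0$. Each
compact subset of $\Omega_{t_0}$ lies in $\Omega_{t_j}$ for large $j$. So
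$-\Delta P=c(t_0)$ in $\Omega_{t_0}$, and the convergence is locally uniform there.
Since $\rho$ is continuous in $L^1$, we have $P=0$ a.e.\ outside $\Omega_{t_0}$.

Near a regular point, $P$ thus has zero trace on the $C^{1,\beta}$ boundary of
$\Omega_{t_0}$, and is $C^1$ up to it \cite[\S8.11]{GT}. The other points of
$\partial\Omega_{t_0}$ lie in strata $\Sigma_k$ with $k\le d-2$, so they form a polar
set by Theorem~\ref{thm:obst}(ii). The difference of two limits $P$ is therefore a
bounded harmonic function in $\Omega_{t_0}$ with zero boundary values off a polar set,
and it vanishes. Hence $p(t)\to P$ without passing to a subsequence.

Extended by zero, $P$ is continuous near $0$. Let $B$ be a small closed ball about $0$,
and let $\sigma>0$. Using \eqref{mean} with a small fixed radius and the $L^2$
convergence, we get $p(t)\le P+\sigma$ a.e.\ in $B$ for $t$ near $t_0$. The bound
$p(t)\ge P-\sigma$ holds for $t$ near $t_0$ on the compact set
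$B\cap\{P\ge\sigma\}\subset\Omega_{t_0}$, and is trivial on the rest of $B$. This
proves the convergence in $L^\infty(B)$.

The expansion of $P$ holds because $P$ is $C^1$ up to the boundary. Passing to the limit
in \eqref{wp} and using that $T$ is Lipschitz, we find
$\frac12s^2+o(s^2)=w(sn,t_0)\le CsP(sn)$ as $s\downarrow0$. So $a>0$.
\end{proof}

We say that $T$ is \emph{strictly differentiable} at $x_0$, with gradient $\xi$, if
$T(x+h)-T(x)=\xi\cdot h+o(|h|)$ as $(x,h)\to(x_0,0)$. A function that is strictly
differentiable at every point of an open set is $C^1$ there.

\begin{prop}[Regular points]\label{prop:regular}
The function $T$ is strictly differentiable at $0$ with gradient $-n/a$, and all points
near $0$ are regular.
\end{prop}

\begin{proof}
Fix $\e\in(0,1)$. Put $C_a:=2+2/a$, and choose $\sigma>0$ with
$\sigma(1+C_a/\e)<1/(8d)$. Take $r$ small, and then a short open interval $J\ni t_0$.
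By Lemma~\ref{lem:pressure}, Theorem~\ref{thm:obst}(i) and the continuity of $w$ and
$\nabla w$, we have a.e.\ in $B_{3r}\times J$
\[
  |p-a(y\cdot n)_+|\le\sigma r,\qquad
  |\nabla w-(y\cdot n)_+n|\le\sigma r,\qquad
  w\le\tfrac12(y\cdot n)_+^2+\sigma r^2 .
\]
Let $x$ and $h\ne0$ be small, and put
\[
  t:=T(x),\qquad \ell:=(\e|h|-h\cdot n)/a,\qquad \mu:=\e|h|/r .
\]
We may assume that $|x|<r$, $|h|<\sigma r$ and $t,t+\ell\in J$. Since
$|\ell|\le2|h|/a$, condition \eqref{S1} follows from \eqref{eta} when $r$ is small in
terms of $\e$. For $y\in\overline B_r(x)$ we have
$w(y,t)\le r(y\cdot n)_++\sigma r^2$. Integrating first in time and then in space,
\begin{align*}
  w(y+h,t+\ell)-w(y,t)&\ge(a\ell+h\cdot n)(y\cdot n)_+-C_a\sigma r|h|\\
  &=\mu\bigl(r(y\cdot n)_+-C_a\sigma r^2/\e\bigr)
  >\mu\Bigl(w(y,t)-\frac{r^2}{8d}\Bigr).
\end{align*}
Lemma~\ref{lem:slide} gives $T(x+h)-T(x)<(\e|h|-h\cdot n)/a$. The same inequality for
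the pair $(x+h,-h)$ is the matching lower bound. This proves strict differentiability.

In particular, if $x$ is near $0$, then $T(x+h)\ge T(x)$ for all small $h$ with
$h\cdot n<-|h|/2$. The blowup at $x$ vanishes on this open cone, so it is not a nonzero
polynomial, and $x$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C1}]
We first show that all times near $t_0$ are collision-free. By compactness,
$\overline{\Omega_0^+}\subset\Omega_{t_1}$ for some $t_1<t_0$. Suppose that
$x_j\in\Sigma_{d-1}$ and $T(x_j)\to t_0$. These points are bounded and eventually lie
outside $\Omega_{t_1}$. After passing to a subsequence and translating, $x_j\to0\in D$
and $T(0)=t_0$. By Proposition~\ref{prop:regular}, the origin is singular. Let $p_2$ and
$q_j$ be the blowups at $0$ and $x_j$. By \eqref{eta} and Theorem~\ref{thm:obst}(iii),
for small $r$ and with $C$ independent of $j$,
\[
  \int_{\partial B_1}(q_j-p_2)^2
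  \le\int_{\partial B_1}\bigl(r^{-2}w(x_j+r\,\cdot\,,T(x_j))-p_2\bigr)^2+Cr .
\]
Letting $j\to\infty$ and then $r\to0$ gives $q_j\to p_2$. Each $q_j$ has rank one, so
$0\in\Sigma_{d-1}(t_0)$, a contradiction.

Let $I\Subset(0,\infty)$ be an open interval of collision-free times containing $t_0$.
Then $O_I$ is an open subset of $D$. At its regular points, $T$ is strictly
differentiable with nonzero gradient by Proposition~\ref{prop:regular}. At its singular
points, $T$ is strictly differentiable with zero gradient by Theorem~\ref{thm:flat}.
Hence $T\in C^1(O_I)$, and its critical set is $\Sigma\cap O_I$.
\end{proof}

\end{document}
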